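\documentclass[11pt]{amsart}
\usepackage[a4paper,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\itet}{I_{\Delta}}
\newcommand{\jtet}{J_{\Delta}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ub}{\underline{b}}

\title{A short proof of the Dehn filling formula for the $3$D index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Celoria, Hodgson and Rubinstein that the Gang-Yonekura formula computes the $3$D index of a Dehn filling. Its central identity was originally obtained from contour integrals of the meromorphic index and product formulae for $q$-hypergeometric series. Here it follows from a three-term recurrence and a symmetry. One argument covers all layered solid tori, including the degenerate ones. We also show that the hypotheses of the theorem force the Gang-Yonekura sums to converge.
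\end{abstract}
\maketitle

\section{Introduction}

The $3$D index of Dimofte, Gaiotto and Gukov~\cite{DGG13} attaches a series $\ind^\gamma_\tri(q)$ in $q^{\frac12}$ to an ideal triangulation $\tri$ of a cusped $3$-manifold and a peripheral homology class $\gamma$. These series all converge precisely when $\tri$ is \emph{$1$-efficient}~\cite{GHRS15}, meaning that every connected closed embedded normal surface with $\chi\ge0$ is a vertex link. They can be written as sums over $Q$-normal classes~\cite{GHHR16}.

Gang and Yonekura~\cite{GY18} predicted how the index changes under Dehn filling. Their prediction was established by Celoria, Hodgson and Rubinstein~\cite{CHR25}, in the following form (see Theorem~\ref{thm:main}).

\begin{theorem*}
Suppose that the boundary of a compact orientable $3$-manifold $M$ is a union of two or more tori, and that $\tri$ is an ideal triangulation of $M$ with a standard cusp at the boundary torus $T$. Triangulate the Dehn filling $M(\alpha)$ along a slope $\alpha\subset T$ by putting a layered solid torus in place of this cusp, and call the result $\tri(\alpha)$. If $\tri$ and $\tri(\alpha)$ are $1$-efficient, then
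\begin{equation}\label{eq:GY}
\ind_{\tri(\alpha)}=\frac12\Bigg(\sum_{\alpha\cdot\gamma=0}(-1)^{|\gamma|}\Big(q^{\frac{|\gamma|}2}+q^{-\frac{|\gamma|}2}\Big)\ind^\gamma_\tri-\sum_{\alpha\cdot\gamma=\pm2}(-1)^{|\gamma|}\,\ind^\gamma_\tri\Bigg).
\end{equation}
Here $\gamma$ runs over $\hh_1(T;\Z)$, and its number of components $|\gamma|$ is the greatest common divisor of its coordinates.
\end{theorem*}

The proof in~\cite{CHR25} builds a theory of relative indices, and uses the pentagon identity to reduce to the filling that folds a punctured torus onto a M\"obius band. That case is encoded in a $2\times2$ determinant of generating functions $\varphi_r$, whose evaluation is the main difficulty. It is carried out by extracting $\varphi_r$ from the meromorphic index of Garoufalidis and Kashaev~\cite{GK19} as a contour integral, summing the residues to ${}_3\phi_3$ series, and applying \v{S}tampach's product formulae for $q$-trigonometric functions~\cite{Sta16}; see also~\cite{Cel25}. Three degenerate slopes need separate computations.

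We keep the reduction to a fold, the functions $\varphi_r$ and their determinant, all of which are due to~\cite{CHR25}. The new point is that $\varphi_r$ never has to be computed. Like the Casoratian of any three-term recurrence, the determinant satisfies a first order recurrence. Comparing this recurrence with its mirror image kills every coefficient but one, and the survivor is read off from a leading term (Proposition~\ref{prop:fold}). We also work with ordinary state sums throughout, so that no relative indices are needed and no slope is exceptional.

The reduction to a fold exchanges infinite sums. In~\cite{CHR25} the sum over $\gamma$ is estimated for fixed edge weights, and the exchanges are left implicit. We justify them in Proposition~\ref{prop:summable}, which also shows that the right-hand side of~\eqref{eq:GY} converges. That argument follows the pattern of the convergence proofs in~\cite{Gar16,GHHR16}, combined with the familiar device of capping off a normal surface inside a layered solid torus (\textit{cf.}~\cite{JS03}).

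No result of~\cite{CHR25} is assumed. We use only the standard facts on normal surfaces and on the index recalled in Sections~\ref{ssec:normal} and~\ref{sec:index}.

\section{Triangulations and normal surfaces}

\subsection{Q-normal surfaces}\label{ssec:normal}

Let $\tri$ be an ideal triangulation of a compact orientable $3$-manifold $M$ bounded by tori. It has as many edges as tetrahedra. A vector of quad coordinates has a component in $\R^3$ for each tetrahedron $\Delta$, with one entry for each pair of opposite edges. The \emph{edge solution} $E_e$ counts the occurrences of the edge $e$ in each pair. The \emph{tetrahedral solution} $\one_\Delta$ is $\one=(1,1,1)$ in $\Delta$ and zero elsewhere. The \emph{peripheral solution} $P_\gamma$ counts, with signs, the corners cut off by a normal curve $\gamma$ in the cusp triangulation; it is extended linearly from a basis to $\hh_1(\partial M;\R)$.

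A \emph{weight} is a real function $b$ on the edges, and a \emph{state} is a pair $(b,\gamma)$ with $\gamma\in\hh_1(\partial M;\R)$. We write $u_\Delta\in\R^3$ for the components of
$$u(b,\gamma)=\tfrac12\Big(\sum_e b_eE_e+P_\gamma\Big).$$
A weight is \emph{trivial} if $b_e=f(e^+)+f(e^-)$ for some real function $f$ on the cusps, where $e^\pm$ are the ends of $e$. Two weights are \emph{equivalent} if their difference is trivial. We need the following facts from~\cite{Neu92,KR04,Til08}; see~\cite[Sec.~6 and Rmk.~7.6]{GHHR16}.
\begin{enumerate}
\item[(N1)] The real $Q$-normal classes with boundary $\gamma$ are the vectors $S=u(b,\gamma)+\sum y_\Delta\one_\Delta$. The formal Euler characteristic $\chi(S)=-\sum b_e-\sum y_\Delta$ is well defined. If $S$ is an integer vector, we may take $b_e\in\Z$ and $y_\Delta\in\frac12\Z$.
\item[(N2)] The vector $\sum b_eE_e$ lies in the real span of the $\one_\Delta$ if and only if $b$ is trivial.
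\item[(N3)] Let $S\neq0$ be a non-negative integer class with zero boundary and at most one non-zero entry in each tetrahedron. Then $S$ is realised by a closed embedded normal surface of Euler characteristic $\chi(S)$ with no vertex-linking component.
\end{enumerate}

For $u\in\R^3$ with entries $u_1\le u_2\le u_3$, in some order, put $\delta(u)=(u_2-u_1)(u_3-u_1)$. This is non-negative, and vanishes exactly when the minimum is attained at least twice. For a state put
\begin{equation}\label{eq:chi}
\delta(b,\gamma)=\sum_\Delta\delta(u_\Delta),\qquad \chi(b,\gamma)=\sum_\Delta\min u_\Delta-\sum_e b_e .
\end{equation}
These are the double arc function and the formal Euler characteristic of the non-negative class $u(b,\gamma)-\sum(\min u_\Delta)\one_\Delta$, so they depend on $b$ only up to equivalence. They are continuous, and positively homogeneous of degrees $2$ and $1$.

\subsection{Standard cusps}

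A \emph{standard cusp} at $T$ is a pair of tetrahedra forming the cone on a two-triangle ideal triangulation $\tau$ of the once-punctured torus, with cone point $T$. Orient the edges $e_1,e_2,e_3$ of $\tau$ around one of the triangles. The cone structure makes them classes in $\hh_1(T;\Z)$, with $e_1+e_2+e_3=0$. We allow these edges to be identified in $\tri$, and write $\ub=(b_1,b_2,b_3)$ for their weights. The only other edge $e_0$ of the cusp is the only edge ending at $T$. After an equivalence we may therefore assume that $b_{e_0}=0$, and we always do.

In both tetrahedra $e_j$ is opposite to a copy of $e_0$. A curve on $T$ parallel to $e_j$ cuts off the corresponding corner in each of the two triangles of $T$, once on its left and once on its right. Hence for $\gamma=v_1e_1+v_2e_2+v_3e_3$ the peripheral solution is $(v,-v)$, and the two tetrahedra carry the vectors
\begin{equation}\label{eq:cuspvectors}
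u^\pm=\tfrac12(\ub\pm v).
\end{equation}
The vector $v$ is determined up to a multiple of $\one$. This ambiguity cancels between $u^+$ and $u^-$ in everything below.

\subsection{Layered solid tori}\label{ssec:lst}

Let $\tau_0,\dots,\tau_n$, with $n\ge0$, be ideal triangulations of the once-punctured torus, where $\tau_i$ arises from $\tau_{i-1}$ by a diagonal exchange removing an edge $g_i$. Realise each exchange by a tetrahedron, the $i$-th \emph{layer}. Then fold the two triangles of $\tau_0$ together across its edge $e_3$, identifying $e_1$ with $e_2$. The result is a \emph{layered solid torus}~\cite{JR06} with boundary $\tau_n$ and meridian $\alpha=e_1-e_2$. We do not assume minimality, so the degenerate fillings of~\cite[App.~B]{CHR25} are included.

Let $\tri$ have a standard cusp over $\tau_n$, and let $\tri(\alpha)$ be the ideal triangulation of $M(\alpha)$ in which this solid torus replaces the cusp. Define $\tri_i$ by inserting only the layers $i+1,\dots,n$ and attaching a standard cusp to $\tau_i$. Then $\tri_n=\tri$, and $\tri_{i-1}$ is obtained from $\tri_i$ by a $2$-$3$ move on the two cusp tetrahedra, which creates the edge $g_i$. In particular every $\tri_i$ is an ideal triangulation of $M$, though it need not be $1$-efficient.

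To pass from $\tri_0$ to $\tri(\alpha)$ we remove the cusp and fold. This deletes $e_0$ and merges the edges $e_1,e_2$ of $\tau_0$. (They are distinct in $\tri_0$, because the number of edges must drop by two.)

Choose a set $B_n$ of representatives for the equivalence classes of integer weights on $\tri$. All edges of all the $\tau_i$ are loops at one cusp, so a trivial weight is constant on them. Consequently $B_{i-1}=B_i\times\Z$ is a set of representatives for $\tri_{i-1}$, the last factor being the weight of $g_i$. Likewise
$$B_\alpha=\{b\in B_0 : b_1=b_2\text{ on }\tau_0\}$$
is a set of representatives for $\tri(\alpha)$.

\section{1-efficiency and spun surfaces}

We first express $1$-efficiency in terms of real weights.

\begin{lem}\label{lem:closed}
In a $1$-efficient triangulation, every non-trivial weight $b$ with $\delta(b,0)=0$ has $\chi(b,0)<0$.
\end{lem}
\begin{proof}
The conditions $\delta=0$, $\chi\ge0$ define a finite union of rational polyhedral cones. If it contains a non-trivial weight, it contains a non-trivial rational one. By (N2) and (N3), a multiple of the associated non-negative class is a non-empty closed embedded normal surface with $\chi\ge0$ and no vertex-linking component. One of its components contradicts $1$-efficiency.
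\end{proof}

The next lemma caps off a spun surface with boundary $k\alpha$ by meridian discs.

\begin{lem}\label{lem:cap}
Suppose that $\tri(\alpha)$ is $1$-efficient. If a state $(b,k\alpha)$ of some $\tri_i$ has $\delta(b,k\alpha)=0$ and $k\ne0$, then $\chi(b,k\alpha)+|k|<0$.
\end{lem}
\begin{proof}
Put $w(e)=|\alpha\cdot e|$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\R^3$. As $\delta=0$, we can write $u^+=m\one+a\epsilon_j$ and $u^-=m'\one+a'\epsilon_l$ with $a,a'\ge0$. By~\eqref{eq:cuspvectors},
$$\ub=(m+m')\one+a\epsilon_j+a'\epsilon_l,\qquad k\alpha=ae_j-a'e_l .$$
In particular $\min u^++\min u^-=\min\ub$. Moreover, $b+hw$ is constant on the edges of $\tau_i$ for some $h\ge|k|$. Up to relabelling there are two cases.
\begin{itemize}
\item If $(j,l)=(1,2)$, then $|k|w=(a',a,a+a')$, and we take $h=|k|$.
\item If $j=l=1$, then $w=(0,1,1)$ and $|k|=|a-a'|$, and we take $h=a+a'$.
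\end{itemize}
After an equivalence, $b=-hw$ on $\tau_i$. Extend $b$ to $g_1,\dots,g_i$ by the same formula. On $\tau_0$ it is then $-h(1,1,2)$, so it defines a non-trivial weight $\hat b$ on $\tri(\alpha)$.

Consider one of the layers $1,\dots,i$, labelled so that it replaces $e_3=-e_1-e_2$ by $e_3'=e_2-e_1$. Its vector is $\big(b_1,b_2,\frac12(b_3+b_3')\big)$. Since $|x+y|+|x-y|=2\max(|x|,|y|)$, the last entry equals $\min(b_1,b_2)$. Hence $\delta(\hat b,0)=0$. The layer and the edge it removes together contribute $\frac12(b_3'-b_3)$ to $\chi$.

These contributions telescope to $\frac12(\sigma_i-\sigma_0)$, where $\sigma_j$ is the total weight on $\tau_j$. Here $\sigma_0=-4h$. Also $\frac12\sigma_i=\min\ub$, because the largest value of $w$ on $\tau_i$ is the sum of the other two. So $\frac12\sigma_i$ is exactly the contribution of the cusp that was removed. Finally, merging two edges of weight $-h$ lowers $\chi$ by $h$. Altogether
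$$\chi(\hat b,0)=\chi(b,k\alpha)+2h-h\ge\chi(b,k\alpha)+|k|,$$
and the left-hand side is negative by Lemma~\ref{lem:closed}.
\end{proof}

\section{3D index}\label{sec:index}

Put $t=-q^{\frac12}$. We work in $\Q(\!(t^{\frac12})\!)$, and $\deg$ denotes the lowest exponent of $t$. A family of series is \emph{summable} if, for each $D$, only finitely many members have degree at most $D$. A summable family can be summed in any order and grouping.

\subsection{The tetrahedral index}

For integer arguments, define
$$\itet(m,e)=\sum_{j\ge\max(0,-e)}(-1)^j\frac{q^{\frac12j(j+1)-(j+\frac e2)m}}{(q;q)_j\,(q;q)_{j+e}},\qquad \jtet(a,b,c)=t^{-b}\itet(b-c,a-b).$$
The function $\jtet$ is symmetric in its three arguments, and the following identities hold; see~\cite[Sec.~3]{Gar16} and~\cite[Sec.~2]{GHHR16}.
\begin{gather}
\jtet(u+y\one)=t^{-y}\jtet(u),\label{eq:shift}\\
\deg\jtet(u)=\delta(u)-\min u,\label{eq:deg}\\
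\jtet(a,b,0)=q^{\frac a2}\jtet(a,b+1,0)+q^{\frac b2}\jtet(a-1,b,0),\label{eq:three}\\
\sum_p t^{2p}\jtet(a,c,p)\,\jtet(a',c',p)\,\jtet(a+a',c+c',p+p')=\jtet(a,c',p')\,\jtet(a',c,p').\label{eq:pent}
\end{gather}
Here~\eqref{eq:three} is the three-term relation for $\itet(-a,b)=\jtet(a,b,0)$. Equation~\eqref{eq:pent} is the pentagon identity
\begin{multline*}
\sum_{p\in\Z} q^p\itet(m_1,p+x_1)\itet(m_2,p+x_2)\itet(m_1+m_2,p+x_3)\\
=q^{-x_3}\itet(m_1-x_2+x_3,x_1-x_3)\itet(m_2-x_1+x_3,x_2-x_3)
\end{multline*}
with $(m_1,m_2)=(c-a,c'-a')$ and $(x_1,x_2,x_3)=(-c,-c',p'-c-c')$.

Extend $\jtet$ to $(\frac12\Z)^3$, using~\eqref{eq:shift} when the three arguments are congruent modulo $1$ and setting $\jtet=0$ otherwise. Then~\eqref{eq:deg} holds whenever $\jtet(u)\neq0$. Equation~\eqref{eq:pent} holds with all variables, including $p$, in $\frac12\Z$. Indeed, both sides vanish unless $a,a',c,c',p'$ are congruent modulo $1$, and adding $\frac12$ to every variable multiplies both sides by $t^{-1}$.

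\subsection{The index as a sum over edge weights}

As in~\cite{CHR25}, the index $\ind^\gamma_\tri$ is the sum of $t^{-\chi(S)}\prod_\Delta\jtet(S_\Delta)$ over all integer $Q$-normal classes $S$ with boundary $\gamma$, taken modulo tetrahedral solutions, and $\ind_\tri=\ind^0_\tri$. When $\tri$ is $1$-efficient this family is summable~\cite[Sec.~8]{GHHR16}. By (N1), (N2) and~\eqref{eq:shift},
\begin{equation}\label{eq:statesum}
\ind^\gamma_\tri=\sum_b Z_\tri(b,\gamma),\qquad Z_\tri(b,\gamma)=t^{\sum_e b_e}\prod_\Delta\jtet(u_\Delta),
\end{equation}
where $b$ runs over the integer weights up to equivalence. Weights that do not come from an integer class contribute zero. By~\eqref{eq:deg}, a non-zero term has
\begin{equation}\label{eq:degZ}
\deg Z_\tri(b,\gamma)=\delta(b,\gamma)-\chi(b,\gamma).
\end{equation}
If $\gamma$ lies on a standard cusp, then the only factor of $Z_\tri(b,\gamma)$ depending on $\gamma$ is
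$$C_\gamma(\ub)=\jtet\big(\tfrac12(\ub+v)\big)\,\jtet\big(\tfrac12(\ub-v)\big)=C_{-\gamma}(\ub).$$

\section{The Gang-Yonekura formula}

For $\gamma\in\hh_1(T;\Z)$, let $K(\gamma)$ be the coefficient of $\ind^\gamma_\tri$ in~\eqref{eq:GY}:
$$K(\gamma)=\frac{(-1)^{|\gamma|}}2\cdot\begin{cases}q^{\frac{|\gamma|}2}+q^{-\frac{|\gamma|}2}&\text{if }\alpha\cdot\gamma=0,\\-1&\text{if }\alpha\cdot\gamma=\pm2,\\0&\text{otherwise.}\end{cases}$$

\begin{thm}[Main theorem]\label{thm:main}
Let $\tri$ and $\tri(\alpha)$ be as in Section~\ref{ssec:lst}, and suppose that both are $1$-efficient. Then the family $K(\gamma)\ind^\gamma_\tri$ is summable, and its sum is $\ind_{\tri(\alpha)}$.
\end{thm}

Write $Z_i=Z_{\tri_i}$. We will see in Section~\ref{sec:attach} that summing $K(\gamma)Z_0$ over $\gamma$ performs the fold, while summing $Z_{i-1}$ over the weight of $g_i$ gives $Z_i$. The following proposition allows these operations to be interchanged.

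\begin{prop}\label{prop:summable}
Under the hypotheses of Theorem~\ref{thm:main}, these families are summable:
\begin{enumerate}
\item[(a)] $K(\gamma)Z_n(b,\gamma)$, indexed by $b\in B_n$ and $\gamma$;
\item[(b)] $K(\gamma)Z_{i-1}((b,x),\gamma)$, indexed by $x\in\Z$ and $\gamma$, for any fixed $1\le i\le n$ and $b\in B_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\beta$ with $\alpha\cdot\beta=1$, so that $\deg K(\gamma)\ge-|\beta\cdot\gamma|$. If a family is not summable, then by~\eqref{eq:degZ} there is a $D$ such that infinitely many of its states satisfy
$$|\alpha\cdot\gamma|\le2,\qquad 0\le\delta\le\chi+|\beta\cdot\gamma|+D.$$
The integer states form a lattice in the vector space of states modulo trivial weights. So these states have norms tending to infinity. Divide each by its norm and pass to a convergent subsequence. By homogeneity the limit is a non-zero state $(b^*,k\alpha)$ with $\delta=0$ and $\chi+|k|\ge0$. Lemma~\ref{lem:cap} forces $k=0$. Thus $b^*$ is non-trivial, with $\delta(b^*,0)=0$ and $\chi(b^*,0)\ge0$.

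In case (a) this contradicts Lemma~\ref{lem:closed} for $\tri$. In case (b), $b^*$ has a value $y\ne0$ on $g_i$ and vanishes elsewhere. Each of the three tetrahedra around $g_i$ carries the vector $(0,0,\frac y2)$. So $\delta=0$ gives $y>0$, and then $\chi=-y<0$, again a contradiction.
\end{proof}

\section{Attaching layered solid tori}\label{sec:attach}

\subsection{Folding}

The following identity is~\cite[Thm.~8.6]{CHR25}.

\begin{prop}\label{prop:fold}
Let $\alpha=e_1-e_2$ and $\ub\in\Z^3$. Then
$$G(\ub):=\sum_\gamma K(\gamma)C_\gamma(\ub)=\begin{cases}t^{-b_1}&\text{if }b_1=b_2,\\0&\text{otherwise.}\end{cases}$$
\end{prop}
\begin{proof}
By~\eqref{eq:shift} we have $G(\ub+\one)=t^{-1}G(\ub)$, so it is enough to treat $b_3=0$. Exchanging $e_1$ and $e_2$ preserves $K$, so $G$ is symmetric in $b_1$ and $b_2$. Put $s=q^{\frac12}=-t$ and
$$\varphi_r(z)=\sum_{m\in\Z}\jtet(m,r-m,0)z^m,\qquad W_r(z)=\varphi_r(sz)\varphi_r(z/s)-\varphi_{r+1}(z)\varphi_{r-1}(z).$$
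By~\eqref{eq:deg}, the degrees of the coefficients of $\varphi_r$ grow quadratically in $|m|$. Hence all the sums and products in this proof converge.

\smallskip
\emph{Step 1: $G$ is a coefficient of $W_r$.} Let $\gamma=xe_1+ye_2$, so that $\alpha\cdot\gamma=\pm(x+y)$. It contributes to $G(b_1,b_2,0)$ only if $(x,y)\equiv(b_1,b_2)\bmod2$ and $x+y=2l$ with $|l|\le1$. Thus $G$ vanishes when $b_1+b_2$ is odd. Suppose that $b_1+b_2=2r$, and put $m=\frac12(b_1+x)$ and $m'=\frac12(b_1-x)$. Then $m+m'=b_1$ and
$$C_\gamma(b_1,b_2,0)=\jtet(m,r+l-m,0)\,\jtet(m',r-l-m',0).$$
Moreover $|\gamma|\equiv b_1\bmod2$, and $|\gamma|=|m-m'|$ when $l=0$. Pairing $\gamma$ with $-\gamma$, we find
\begin{equation}\label{eq:coefficient}
G(b_1,b_2,0)=(-1)^{b_1}\cdot\big(\text{the coefficient of $z^{b_1}$ in }W_r(z)\big).
\end{equation}

\smallskip
\emph{Step 2: a recurrence.} The three-term relation~\eqref{eq:three} says that
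$$\varphi_{r+1}(sz)=\varphi_r(z)-s^{r-1}z\,\varphi_{r-1}(z/s).$$
Apply this to the first factor of each product in $W_{r+1}(sz)$:
\begin{align*}
W_{r+1}(sz)&=\varphi_{r+1}(s^2z)\,\varphi_{r+1}(z)-\varphi_{r+2}(sz)\,\varphi_r(sz)\\
&=\big(\varphi_r(sz)-s^rz\,\varphi_{r-1}(z)\big)\varphi_{r+1}(z)-\big(\varphi_{r+1}(z)-s^rz\,\varphi_r(z/s)\big)\varphi_r(sz)\\
&=s^rz\,W_r(z).
\end{align*}
By~\eqref{eq:coefficient}, the coefficients of $z^{b_1+1}$ give
\begin{equation}\label{eq:recurrence}
t\,G(b_1+1,b_2+1,0)=s^{\frac12(b_2-b_1)}\,G(b_1,b_2,0).
\end{equation}
Exchanging $b_1$ and $b_2$ fixes both values of $G$ in~\eqref{eq:recurrence}, but inverts the power of $s$. Therefore $G(b_1,b_2,0)=0$ unless $b_1=b_2$. When $b_1=b_2$, equation~\eqref{eq:recurrence} says that $t^rG(r,r,0)=G(0,0,-r)$ does not depend on $r$.

\smallskip
\emph{Step 3: this constant is $1$.} For an integer $c\ge0$, the definition of $G$ gives
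$$G(0,0,2c)=\sum_{k\in\Z}\Big(q^k\jtet(k,-k,c)^2-\jtet(k+1,-k,c)\,\jtet(-k-1,k,c)\Big).$$
If $m<m'$ and $m\le0$, then $\deg\jtet(m,m',c)=(m'-m)(c-m)-m\ge c+|m|$. So every product in the sum has degree at least $2c$, apart from $\jtet(0,0,c)^2$. From the defining series, $\jtet(0,0,c)=\itet(-c,0)=1+O(q^{c+1})$. Hence $G(0,0,2c)=1+O(q^c)$, and we let $c\to\infty$.
\end{proof}

\subsection{Layering}

\begin{lem}\label{lem:layer}
For $1\le i\le n$, $b\in B_i$ and $\gamma\in\hh_1(T;\Z)$, we have
$$\sum_{x\in\Z}Z_{i-1}((b,x),\gamma)=Z_i(b,\gamma).$$
\end{lem}
\begin{proof}
Label $\tau_{i-1}$ so that $g_i=e_3$. The oriented edges of $\tau_i$ are then $e_1$, $-e_2$ and $e_3'=e_2-e_1$. The class $\gamma=v_1e_1+v_2e_2$ has vector $(v_1,v_2,0)$ for $\tau_{i-1}$ and $(v_1,-v_2,0)$ for $\tau_i$. In~\eqref{eq:pent} take
$$a,a'=\tfrac12(b_1\pm v_1),\qquad c,c'=\tfrac12(b_2\pm v_2),\qquad p=\tfrac12x,\qquad p'=\tfrac12b_3'.$$
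The summand on the left consists of the factors of $Z_{i-1}$ coming from $g_i$, from the cusp and from the $i$-th layer. The right-hand side is the cusp factor of $Z_i$. All other factors of $Z_{i-1}$ and $Z_i$ agree.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $b\in B_i$, put $Y_i(b)=\sum_\gamma K(\gamma)Z_i(b,\gamma)$. By Proposition~\ref{prop:fold}, $Y_0(b)$ vanishes unless $b\in B_\alpha$. In that case it equals $Z_{\tri(\alpha)}(b,0)$, the factor $t^{-b_1}$ accounting for the merging of $e_1$ and $e_2$. As $\tri(\alpha)$ is $1$-efficient, the family $Y_0$ is summable, with sum $\ind_{\tri(\alpha)}$.

Lemma~\ref{lem:layer} and Proposition~\ref{prop:summable}(b) give $Y_i(b)=\sum_{x\in\Z}Y_{i-1}(b,x)$. By induction, every family $Y_i$ is summable with the same sum. Finally, Proposition~\ref{prop:summable}(a) and~\eqref{eq:statesum} yield
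\[
\ind_{\tri(\alpha)}=\sum_{b\in B_n}Y_n(b)=\sum_\gamma K(\gamma)\sum_{b\in B_n}Z_n(b,\gamma)=\sum_\gamma K(\gamma)\,\ind^\gamma_\tri .\qedhere
\]
\end{proof}

\begin{rmk}
The exchange of sums does need an argument. When $\alpha$ is parallel to an edge of the cusp's base, the sum $\sum_\gamma K(\gamma)C_\gamma(\ub)$ vanishes identically~\cite[App.~A]{CHR25}. A single diagonal exchange on that edge leads to the non-zero sum of Proposition~\ref{prop:fold}, so for such a layer the exchange is invalid. Proposition~\ref{prop:summable} shows that this failure cannot occur when $\tri(\alpha)$ is $1$-efficient.
\end{rmk}

\end{document}
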